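\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{\bf ON THE SINGULARITY STRUCTURE AND THE COMPLETE SET OF MEROMORPHIC SOLUTIONS OF A GENERALIZED FISHER EQUATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Fisher equation $u_t=u_{xx}+mu_x^2/(1-u)+u(1-u)$ is known to pass the Painlev\'e test only for $m=2$, where it is linearizable. The test does not tell which solutions remain free of branching in the other cases. Here we determine, for every complex $m\ne2$, all solutions that are meromorphic in $(x,t)\in\C^2$. No ansatz, symmetry or growth condition is assumed. Each such solution is uniform, static, or a travelling wave of a prescribed speed, except for one three-parameter family at $m=1/2$, which is invariant under a nonclassical symmetry. In particular, the only meromorphic solutions of the Fisher equation that depend on both variables are the Ablowitz--Zeppetella waves and their images under a discrete symmetry. The proof rests on an analysis of the motion and the collisions of the poles.
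\end{abstract}

\section{Introduction}

Integrability of a nonlinear evolution equation is closely tied to the single-valuedness of its solutions in the complex domain. The Painlev\'e test of Weiss \emph{et al.} [1983] checks this property locally, by a Laurent expansion about an arbitrary singular manifold. For soliton equations of parabolic type there is also a global result: local holomorphic solutions extend meromorphically to the whole plane of the space variable [Domrin, 2010].

Most reaction-diffusion equations fail the test. They nevertheless have some meromorphic solutions, and these include the solutions produced by the usual exponential, hyperbolic and elliptic function methods. One would like to know when all of them have been found. Following Eremenko [2006], this question has been answered for the travelling wave reductions of many equations [Demina \& Kudryashov, 2011; Ng \& Wu, 2017; Conte \emph{et al.}, 2018]. These results concern ordinary differential equations (ODEs). Their main tool, the finiteness of the set of Laurent series, is lost for a partial differential equation (PDE), where the series contain arbitrary functions.

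The standard example is the Fisher equation
\begin{equation}\label{fisher}
u_t=u_{xx}+u(1-u).
\end{equation}
Ablowitz and Zeppetella [1979] found its explicit waves of speed $\pm5/\sqrt6$, and Gasull and Giacomini [2013] characterized its algebraic travelling fronts. Kaliappan [1984] obtained a similar front for power nonlinearities. For cubic nonlinearities there are also exact solutions that are not travelling waves [Kawahara \& Tanaka, 1983; Cariello \& Tabor, 1989]. Clarkson and Mansfield [1993] classified the nonclassical symmetries of $u_t=u_{xx}+f(u)$ and catalogued the resulting solutions, and Nikitin and Barannyk [2003] constructed solutions of the form $z_x^k\varphi(z)$. All these works start from an assumed form or invariance of the solution. In this paper we remove that assumption for a family of equations containing Eq.~(\ref{fisher}).

\section{Generalized Fisher (GF) Equation}

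We consider the (1+1) dimensional GF equation
\begin{equation}\label{gf}
u_t-u_{xx}-\frac{m}{1-u}\,u_x^2-u(1-u)=0,
\end{equation}
a special case of the bacterial growth model of Grimson and Barker [1994]. For $m=2$ the substitution $u=\chi/(1+\chi)$ gives $\chi_t=\chi_{xx}+\chi$ [Wang \emph{et al.}, 1997], so there is an infinite-dimensional family of meromorphic solutions. Bindu \emph{et al.} [2004] found that both the Painlev\'e test and the Lie symmetries select this value. For $m\ne2$ they obtained the front at $m=0$ and some static solutions, and treated the other travelling waves qualitatively and numerically. Our result describes all the meromorphic solutions in these nonintegrable cases.

Put
\[
r=6-4m,\qquad \mathcal R=\{1,2,3,4,6\}.
\]
The values $r\in\mathcal R$ correspond to $m=\frac54,1,\frac34,\frac12,0$. Below, $I$ is a constant which is arbitrary if $r\in\mathcal R$ and zero otherwise, and $G$ is any nonconstant solution of
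\begin{equation}\label{G}
G'^2=1+IG^r .
\end{equation}

\begin{theorem}
Let $m\in\C$, $m\neq2$. The solutions of Eq.~(\ref{gf}), multiplied by $1-u$, that are meromorphic on $\C^2$ are exactly the following.
\begin{itemize}
\item[(i)] The uniform states $u=1$ and $u=1-(1+Ce^t)^{-1}$, $C\in\C$.
\item[(ii)] For $r\ne0,2$, the static solutions $u=1+r/g(x)^2$, where $g$ is nonconstant and
\[ g'^2=1+\frac{g^2}{r-2}+Ig^r. \]
\item[(iii)] For $r\neq0$, the waves
\[ u=1-\frac{z^2}{G(z)^2},\qquad z=e^{\kappa x+(r-1)\kappa^2t},\qquad \kappa^2=-\frac1r. \]
\item[(iv)] For $m=0$, the waves $u=z^2/G(z)^2$, where $z=e^{\pm x/\sqrt6+5t/6}$.
\item[(v)] For $m=\frac12$, the solutions
\[ u=1+\frac{4z_x^2}{G(z)^2},\qquad z=e^{-3t/4}\cos\frac{x-x_0}2,\qquad x_0\in\C. \]
\end{itemize}
\end{theorem}

The substitution $w=(1-u)^{1-m}$, or $w=\log(1-u)$ if $m=1$, makes Eq.~(\ref{gf}) semilinear. The listed solutions then take forms familiar from the works cited above, and we do not claim them as new. What is new is that the list is complete for the PDE. To our knowledge this was not known for any $m\ne2$, including Eq.~(\ref{fisher}).

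We shall work with $v=1-u$, which satisfies
\begin{equation}\label{v}
\frac{v_t}{v}-\frac{v_{xx}}{v}+m\frac{v_x^2}{v^2}+\gamma=v
\end{equation}
with $\gamma=1$. The parameter $\gamma$ is kept because the rescaling
\begin{equation}\label{scale}
v\longmapsto\epsilon^2v(x_0+\epsilon x,\,t_0+\epsilon^2t)
\end{equation}
changes it to $\epsilon^2\gamma$. For $r\ne0$, the substitution $v=-r/g^2$ gives
\begin{equation}\label{g}
gg_t=gg_{xx}-\frac r2(g_x^2-1)+\frac\gamma2g^2 .
\end{equation}

The listed functions are easily verified. Case (i) is the general $x$-independent solution, and the equation in (ii) is a first integral of the static form of Eq.~(\ref{g}). If
\[
z_t=(r-1)z_{xx},\qquad 2(r-2)z_xz_{xxx}+(4-r)z_{xx}^2+z_x^2=0,
\]
then $g=G(z)/z_x$ reduces Eq.~(\ref{g}) with $\gamma=1$ to
\begin{equation}\label{G2}
GG''=\frac r2(G'^2-1),
\end{equation}
whose first integral is (\ref{G}). This gives (iii) and (v). The symmetry $u\mapsto1-u(ix,-t)$ of Eq.~(\ref{fisher}) takes (iii) to (iv). All these solutions are meromorphic, because $g$ and $G$ (or, for $r=6$, $g^{-2}$ and $G^{-2}$) are elliptic functions or their degenerations.

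The rest of the paper proves completeness. In Sec.~\ref{s3} we derive the local structure of the poles and a bound away from them. In Sec.~\ref{s4} we show that poles can collide only for $m=0$ and $m=\frac12$. Section~\ref{s5} settles all other values of $m$, and Secs.~\ref{s6} and \ref{s7} treat these two. We discuss symmetries in Sec.~\ref{s8} and conclude in Sec.~\ref{s9}.

\section{Singularity Structure of the GF Equation}\label{s3}

From now on $m\ne2$, and $v$ is a solution of Eq.~(\ref{v}) which is meromorphic on $\C^2$, with $v_x\not\equiv0$. Its polar curve is denoted by $D$. On a branch $x=\psi(t)$ we write $\xi=x-\psi(t)$, and call $s=\dot\psi$ the speed.

\subsection{\emph{Leading orders}}

\begin{lemma}\label{lead}
No line $t=t_0$ consists of zeros or of poles of $v$. Along each branch of $D$ we have $v=-r\xi^{-2}+O(\xi^{-1})$, and $D$ is empty if $r=0$. Zeros can occur only if $r=2+4/k$ for a positive integer $k$, and then every curve of zeros has multiplicity $k$.
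\end{lemma}

\begin{proof}
Suppose $v\sim a(x)\tau^j$, where $\tau=t-t_0$ and $j\ne0$. The left side of Eq.~(\ref{v}) is $j/\tau+O(1)$, so $j=a=-1$. Let $v^*(t)$ be the uniform solution with a pole at $t_0$, and write $v/v^*=1+b(x)\tau^l+\cdots$ with $l\ge1$ and $b\not\equiv0$. Subtracting the equations for $v$ and $v^*$ gives $lb=-b$, a contradiction.

If $v\sim a(t)\xi^j$ with $j\neq0$, the left side is $j[1-(1-m)j]\xi^{-2}+O(\xi^{-1})$. Hence either $j=-2$ and $a=-r$, or $j>-2$ and $(1-m)j=1$. The value $j=-1$ would require $m=2$.
\end{proof}

\subsection{\emph{Compatibility conditions}}

Near a generic point of $D$ we have $v=-r/g^2$, with $g=\sum_{j\ge0}a_j(t)\xi^{j+1}$ and $a_0=1$. Equation (\ref{g}) gives, for $j\ge1$,
\[
\sum_{p+q=j}(q+1)\Big[q-\frac r2(p+1)\Big]a_pa_q+s\sum_{p+q=j-1}(q+1)a_pa_q=\sum_{p+q=j-2}a_p\Big(\dot a_q-\frac\gamma2a_q\Big).
\]
Here $a_j$ appears with the factor $(j+1)(j-r)$. The series is therefore determined by $\psi$ and, if $r$ is a positive integer, by $a_r$. For $r=1$ the first equation forces $s=0$. For $r\ne1$ put $s=(r-1)\mu$. Then
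\begin{equation}\label{a}
a_1=\frac\mu2,\qquad 3(r-2)a_2=(r-1)\mu^2+\frac\gamma2,\qquad
8(r-3)a_3=2r\mu a_2+(r-1)\mu^3+\gamma\mu-\dot\mu .
\end{equation}
For $r=4$ the next equation is $6\mu a_3-12a_2^2+(\frac{15}2\mu^2+\gamma)a_2-\frac54\mu\dot\mu+\frac18\gamma\mu^2=0$. With $\gamma=1$ we obtain the conditions
\begin{align}
r=2:&\quad 2\mu^2+1=0,\label{c2}\\
r=3:&\quad \dot\mu=2\mu(3\mu^2+1),\label{c3}\\
r=4:&\quad \dot\mu=\tfrac34\mu(4\mu^2+1),\label{c4}\\
r=6:&\quad 8\mu\ddot\mu+3\dot\mu^2-270\mu^3\dot\mu+225\mu^6-\tfrac{25}4\mu^2=0.\label{c6}
\end{align}
To check the last one, write $v=\frac12-6\sum_{j\ge0}U_j\xi^{j-2}$ with $U_0=1$. Then
\[
(j+1)(j-6)U_j=\dot U_{j-2}-5(j-3)\mu U_{j-1}+6\sum_{0<i<j}U_iU_{j-i}-\frac{\delta_{j4}}{24},
\]
so that $U_1=-\mu$, $U_2=-\mu^2/12$, $U_3=(\dot\mu-\mu^3)/12$ and
\[
U_4=\frac{38\mu\dot\mu-35\mu^4+1}{240},\qquad U_5=-\frac{10\ddot\mu-458\mu^2\dot\mu+395\mu^5-11\mu}{720}.
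\]
The equation for $j=6$ is (\ref{c6}). Conditions of the types (\ref{c4}) and (\ref{c6}) are known from formal expansions [Cariello \& Tabor, 1989; Musette, 1998; Fasondini \emph{et al.}, 2023].

\subsection{\emph{A bound away from the poles}}

We use the doubling lemma of Pol\'a\v cik \emph{et al.} [2007] in the following form. Let $\Gamma$ be a closed, possibly empty, subset of a complete metric space, let $M\ge0$ be locally bounded outside $\Gamma$, and let $N>0$. If $M(p)>0$ and $M(p)\,d(p,\Gamma)>2N$, there is a point $q$ with $M(q)\ge M(p)$ such that the closed ball of radius $N/M(q)$ about $q$ misses $\Gamma$ and $M\le2M(q)$ on this ball.

On $\C^2$ we take the metric $d=\max(|x-x'|,|t-t'|^{1/2})$.

\begin{lemma}\label{bound}
There is a constant $K$, depending only on $m$, such that
\[
|v(p)|\le\max\big(2|\gamma|,\,K\,d(p,D)^{-2}\big).
\]
Consequently $D$ is not empty, and $r\neq0$. If $D$ is a union of parallel lines $x-st=\mathrm{const}$, then $v=V(x-st)$.
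\end{lemma}

\begin{proof}
Take $M=|v|^{1/2}$, $N^2=24+32|m|$ and $K=4N^2$. If $|v(p)|>K\,d(p,D)^{-2}$, the doubling lemma gives a point $q$ with $|v|\le4|v(q)|$ on the ball of radius $N/M(q)$. By Cauchy's estimates, Eq.~(\ref{v}) at $q$ yields
\[
|v(q)|\le\frac{4+8+16|m|}{N^2}\,|v(q)|+|\gamma|.
\]
Thus $|v(p)|\le|v(q)|\le2|\gamma|$. If $D$ were empty, $v$ would be constant by Liouville's theorem. If $D$ is a union of parallel lines, then $d(\cdot,D)$ is constant on any other line parallel to them. Hence $v$ is bounded, and so constant, on that line.
\end{proof}

\subsection{\emph{A counting lemma}}

Let $w$ be a nonconstant meromorphic function on $\C$, or a transcendental one on $\C^2$. We write $\mathsf m$, $\mathsf N$ and $\mathsf T=\mathsf m+\mathsf N$ for the Nevanlinna proximity, counting and characteristic functions. A quantity is denoted by $S(\rho)$ if it is $o(\mathsf T(\rho,w))$ as $\rho\to\infty$ outside a set of finite measure. The lemma on the logarithmic derivative states that $\mathsf m(\rho,\partial^\alpha w/w)=S(\rho)$ for every derivative $\partial^\alpha$ [Hayman, 1964; Vitter, 1977]. The following device is standard for ODEs; see Halburd and Wang [2014].

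\begin{lemma}\label{count}
Suppose that $w$ has only simple poles and that $\mathsf m(\rho,w)=S(\rho)$. If $J$ is entire, vanishes on the polar set of $w$, and satisfies $\mathsf m(\rho,J)=S(\rho)$, then $J\equiv0$.
\end{lemma}

\begin{proof}
Otherwise the first main theorem gives
$\mathsf T(\rho,w)\le\mathsf N(\rho,1/J)+S(\rho)\le\mathsf T(\rho,J)+S(\rho)=S(\rho)$, which is absurd.
\end{proof}

\section{Collisions of Poles}\label{s4}

A \emph{collision} is a point of $D$ near which $D$ is not a single holomorphic graph $x=\psi(t)$. For $r=1$ there are none, since $s=0$. We assume $r\ne1$ in this section. A collision will be magnified into a rational solution with $\gamma=0$, so we study such solutions first.

\subsection{\emph{Rational solutions}}

\begin{lemma}\label{rat}
Let $\gamma=0$, and let $v$ be a rational solution with $n\ge1$ distinct poles in $x$ for generic $t$.
\begin{itemize}
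\item[(a)] If $v=V(x-st)$, then $s=0$ and $n=1$.
\item[(b)] If $v(\epsilon x,\epsilon^2t)=\epsilon^{-2}v(x,t)$ for all $\epsilon\neq0$ and $n\ge2$, then either $r=6$, or $r=4$ and $n=2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The left side of Eq.~(\ref{v}) tends to zero at infinity, so $V(\infty)=0$. By (\ref{a}),
\[
V(X)=-r\sum_{i=1}^n\Big[\frac1{(X-X_i)^2}-\frac{\mu}{X-X_i}\Big].
\]
If $s=0$, comparison of the two sides of Eq.~(\ref{v}) at infinity gives $-r=-nr$, so $n=1$. If $s\ne0$, it gives $s=nr\mu$, that is, $nr=r-1$. In that case $V$ has $2n-1$ finite zeros, so $r>2$ by Lemma~\ref{lead}. This is incompatible with $nr=r-1$.

(b) By Lemma~\ref{lead}, $v(x,0)$ is a nonzero multiple of $x^{-2}$. Fix the time $t=1/(2r-2)$ and write $v=-rh(x)$. Then $h$ is even and $h\sim h_0x^{-2}$ at infinity, with $h_0\ne0$. It has $2n-2>0$ finite zeros, so $r=2+4/k$. We may assume $k\ge2$, since $k=1$ means $r=6$.

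With $y=-h'/(2h)$, Eq.~(\ref{v}) becomes
\begin{equation}\label{y}
2y'+(2-r)y^2+2(r-1)(xy-1)+rh=0 .
\end{equation}
Introduce
\[
F=x^2+\frac{r-2}2\,(h-y^2+2xy-2),\qquad B=rx^3+(4-r)x .
\]
Differentiation, with Eq.~(\ref{y}) and $h'=-2yh$, gives
\begin{equation}\label{F}
F'=[(r-2)y-rx]F+B .
\end{equation}
A pole at $x_i$ has speed $x_i/(2t)$, so $\mu=x_i$ there. By (\ref{a}), $y=\xi^{-1}+x_i/2+O(\xi)$ and $h=\xi^{-2}-x_i\xi^{-1}+O(1)$. Hence $F$ is regular at $x_i$, and Eq.~(\ref{F}) gives $F(x_i)=0$ and $(3-r)F'(x_i)=B(x_i)$. At a zero of $h$, $F$ has at most a double pole, so $hF$ is regular there because $k\geq2$. Also $hF$ is bounded at infinity. Therefore
\begin{equation}\label{pf}
h=\sum_i\Big[\frac1{(x-x_i)^2}-\frac{x_i}{x-x_i}\Big],\qquad
(3-r)hF=\mathrm{const}+\sum_i\frac{B(x_i)}{x-x_i}.
\end{equation}

We compare these formulas with the expansions at infinity,
\[
y=x^{-1}+Yx^{-3}+y_2x^{-5}+\cdots,\qquad h=h_0x^{-2}+h_1x^{-4}+h_2x^{-6}+\cdots .
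\]
Equation (\ref{y}) and $h'=-2yh$ give $y_2=Y^2+\frac{r+2}{2(r-1)}Y$ and
\[
h_0=1-\frac{2(r-1)}rY,\qquad h_1=h_0Y,\qquad h_2=h_0Y\Big[Y+\frac{r+2}{4(r-1)}\Big].
\]
Thus $F=x^2+\frac{r-2}rYx^{-2}+O(x^{-4})$. Let $P_j=\sum_ix_i^{2j}$, so that $P_0=n$. The first formula in (\ref{pf}) says that $h_j=(2j+1)P_j-P_{j+1}$. The coefficients of $x^{-2}$ and $x^{-4}$ in the second formula then give
\[
(2r+4)P_1=3h_1,\qquad (4r+4)P_2=3h_2+\frac{(3-r)(r-2)}{r}\,h_0Y .
\]
Since $P_2=3P_1-h_1$, it follows that either $Y=0$ or
\[
3Y=\frac{2(r+1)(5-2r)}{r+2}-\frac{3(r+2)}{4(r-1)}-\frac{(3-r)(r-2)}r .
\]
In both cases $Y$ is real. Maximizing a quadratic polynomial in $Y$, we find
\[
n=h_0+P_1=\Big[1-\frac{2(r-1)}rY\Big]\Big[1+\frac{3Y}{2r+4}\Big]\le\frac{(1+\theta)^2}{4\theta},\qquad
\theta=\frac{4(r-1)(r+2)}{3r}.
\]
For $k\ge3$ we have $2<r\le10/3$, so $1<\theta<5$ and $n<9/5$. This contradicts $n\geq2$. For $k=2$ we have $r=4$ and $\theta=6$, so $n\le49/24$ and $n=2$.
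\end{proof}

\subsection{\emph{Local form of a collision}}

\begin{lemma}\label{coll}
Collisions can occur only for $r=4$ and $r=6$. At a collision $(x_0,t_0)$ the branches of $D$ are Puiseux series
\[
\psi_i=x_0+c_i(t-t_0)^{1/2}+\cdots,\qquad i=1,\dots,n,
\]
with distinct $c_i$, and a branch with $c_i=0$ is holomorphic. For $r=4$ there are just two branches, and they belong to one irreducible curve.
\end{lemma}

\begin{proof}
Take $x_0=t_0=0$. By Lemma~\ref{lead} and the theorems of Weierstrass and Puiseux,
\[
v=U(x,t)\prod_j(x-\phi_j(t))\Big/\prod_{i=1}^n(x-\psi_i(t))^2 .
\]
Here $U(0,0)\ne0$, the $\phi_j$ and $\psi_i$ are convergent series in a root of $t$ which vanish at $0$, the $\psi_i$ are distinct, and $n\ge2$. Let $\lambda$ be the largest of the numbers $\ord(\psi_i-\psi_j)$, $i\ne j$, and $1-\ord\psi_i$. Since $\ord(\psi_i-\psi_j)\ge\min(\ord\psi_i,\ord\psi_j)$, we have $\lambda\ge\frac12$. Label the branches so that $\psi_1$ takes part in the maximum, and put $x=\psi_1(t)+t^\lambda X$. The product formula shows that
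\[
t^{2\lambda}v=t^{-\nu}\,\big(V(X)+o(1)\big)
\]
for some $\nu$ and some rational function $V\not\equiv0$. The last factor is holomorphic in $X$ and in a root of $t$, for $X$ outside a finite set.

The poles lie at $X_i(t)=t^{-\lambda}(\psi_i-\psi_1)$. By the choice of $\lambda$, those which stay bounded have distinct limits $X_i(0)$. On a small circle about such a limit,
\[
\frac1{2\pi i}\oint(X-X_i(t))\,t^{2\lambda}v\,dX=-r\ne0 .
\]
Hence $\nu\ge0$, and if $\nu=0$ then $V$ has a pole at $X_i(0)$. On the other hand, in the variables $(X,t)$ the operator $t^{2\lambda}\partial_t$ becomes
\[
t^{2\lambda}\partial_t-\big(t^\lambda\dot\psi_1+\lambda t^{2\lambda-1}X\big)\partial_X ,
\]
and $t^\lambda\dot\psi_1$ has a finite limit $s$. So $t^{2\lambda}$ times the left side of Eq.~(\ref{v}) is bounded for generic $X$. This forces $\nu=0$.

If $\lambda>\frac12$, the limit of Eq.~(\ref{v}) says that $V$ is a travelling wave of speed $s$ with $\gamma=0$. By the choice of $\psi_1$, either $s\ne0$ or $V$ has at least two poles. This contradicts Lemma~\ref{rat}(a).

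Thus $\lambda=\frac12$, which means that $\psi_i=c_it^{1/2}+\cdots$ with distinct $c_i$. The limit of $\epsilon^2v(\epsilon x,\epsilon^2t)$ as $\epsilon\to0$ is then a self-similar rational solution with $\gamma=0$ and $n$ poles, and Lemma~\ref{rat}(b) applies. Finally, the conjugates of a branch are again branches. A branch with $c_i=0$ therefore equals all its conjugates and is holomorphic, while a branch with $c_i\neq0$ is conjugate to the one with coefficient $-c_i$.
\end{proof}

In particular, two holomorphic branches never meet. If every branch has constant speed, $D$ consists of disjoint, hence parallel, lines, and $v$ is a travelling wave by Lemma~\ref{bound}.

\section{The GF Equation with $m\neq0,\frac12$}\label{s5}

\subsection{\emph{Travelling waves}}

\begin{lemma}\label{tw}
Let $v=V(x-st)$. If $\gamma=1$, then $u=1-v$ belongs to (ii), (iii) or (iv). If $\gamma=0$ and $r\notin\mathcal R$, then $s=0$ and $V$ has exactly one pole.
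\end{lemma}

\begin{proof}
\textbf{Case (a): $r\in\mathcal R$, $\gamma=1$.} The compatibility conditions leave only the possibilities $s=0$ (for $r\ne2$), $\mu^2=-1/r$ (for $r\neq1$), and $\mu^2=1/6$ (for $r=6$). The symmetry $u\mapsto1-u(ix,-t)$ reduces the third to the second. The first two are the speeds of (ii) and (iii). In these families a pole can be placed anywhere, and $a_r$ is a nonconstant affine function of $I$. They therefore realize every Laurent series of the given speed.

\textbf{Case (b): $r\notin\mathcal R$.} We first show that $V$ has no zeros. Otherwise $r=2+4/k$ with $k\geq3$, and $r$ is not an integer. The Laurent series at a pole is then unique, so the poles form a coset of the period group $\Lambda$ of $V$, as in Eremenko [2006]. By Lemma~\ref{bound}, $V$ is bounded at the ends of $\C/\Lambda$. It therefore extends to a function of degree two on a sphere or a torus, and cannot have a zero of order $k\ge3$.

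Consequently $V=-r/g^2$, where $g(\xi)$ is entire with simple zeros, $\xi=x-st$, and
\begin{equation}\label{ode}
g\Big(g''+sg'+\frac\gamma2g\Big)-\frac r2g'^2=-\frac r2 .
\end{equation}
Division by $g^2$ shows that $w=1/g$ satisfies $\mathsf m(\rho,w)=S(\rho)$. By (\ref{a}), the function $[(r-1)g''-sg']/g$ is entire and takes the same value $6(r-1)a_2-2sa_1$ at every zero of $g$. By Lemma~\ref{count} it is constant. So $g$ solves a linear second order ODE with constant coefficients. After a translation and a change of sign,
\[
g=\frac{e^{a\xi}-e^{b\xi}}{a-b}\quad\text{or}\quad g=\xi e^{a\xi}.
\]
The left side of Eq.~(\ref{ode}) must have a nonzero constant term. Up to interchange of $a$ and $b$, this leaves three possibilities, and substitution gives
\begin{align*}
g&=\xi: & &s=\gamma=0;\\
g&=a^{-1}\sinh a\xi,\ a\ne0: & &s=0,\quad (r-2)a^2=\gamma;\\
g&=a^{-1}(e^{a\xi}-1),\ a\ne0: & &s=(r-1)a,\quad ra^2=-\gamma .
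\end{align*}
For $\gamma=0$ only the first occurs. For $\gamma=1$ the other two are (ii) and (iii), with $I=0$ and $\kappa=-a$.
\end{proof}

\subsection{\emph{The values $r\notin\mathcal R$}}

Here we bound the speeds of the poles by a rescaling argument of the type introduced by Zalcman [1975]. We need one fact about limits.

\begin{lemma}\label{lim}
Let $v_N$ be meromorphic solutions with parameters $\gamma_N\to0$, and let $\Sigma\subset\C$ be nonempty, closed and discrete. Suppose that on bounded sets the polar curve of $v_N$ consists, for large $N$, of graphs converging to the lines $x-st=c$, $c\in\Sigma$, one graph for each line. Then a subsequence converges off these lines to a meromorphic solution $V(x-st)$ with $\gamma=0$, and the set of poles of $V$ is $\Sigma$.
\end{lemma}

\begin{proof}
Lemma~\ref{bound} and Montel's theorem give a subsequence converging off the lines. Near a graph $x=\psi_N(t)$, the function $(x-\psi_N)^2v_N$ is holomorphic and equals $-r$ on the graph. It converges by the maximum principle in $x$. The limit of $v_N$ is thus a meromorphic solution whose polar curve consists exactly of the given lines, and Lemma~\ref{bound} applies.
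\end{proof}

Let $\gamma=1$ and $r\notin\mathcal R$. There are no collisions, by Lemma~\ref{coll}. For $p\in D$, let $\delta(p)\in(0,\infty]$ be the distance from $p$ to the nearest other pole at the same time. The function
\[
M(p)=|s(p)|+1/\delta(p)
\]
is locally bounded on the complete metric space $D$. A branch with bounded speed on a disc has a limit at each boundary point of the disc. That limit lies in $D$ and is not a collision, so the branch continues holomorphically there.

Suppose that $M$ is unbounded. The doubling lemma gives points $q_N\in D$ such that $M(q_N)\to\infty$ and $M\le2M(q_N)$ within distance $N/M(q_N)$ of $q_N$. Apply (\ref{scale}) at $q_N$ with $\epsilon=1/M(q_N)$. For the rescaled solution, $M=1$ at the origin, while $|s|\le2$ and $\delta\ge\frac12$ on the ball of radius $N$.

By the remark on continuation, for large $N$ each pole in a fixed ball lies on a graph defined for $|t|\le N/4$. A subsequence of these systems of graphs converges to entire graphs with $|\dot\psi|\le2$, separated from one another by at least $\frac12$. By Liouville's theorem the limits are lines, and they are parallel because they are disjoint. Lemma~\ref{lim} now yields a travelling wave with $\gamma=0$. Since $M=1$ at the origin, this wave has nonzero speed or at least two poles. This contradicts Lemma~\ref{tw}.

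Hence $M$ is bounded. Every branch then continues to an entire function with bounded derivative, so its speed is constant. Thus $v$ is a travelling wave, and Lemma~\ref{tw} proves the Theorem for $r\notin\mathcal R$.

\subsection{\emph{The values $r=1,2,3$}}

For $r=1$ the speed is zero, and for $r=2$ it is constant by (\ref{c2}). For $r=3$, a nonconstant solution of (\ref{c3}) has $\mu^{-2}=Ae^{-4t}-3$ with $A\ne0$. At a zero of this function, $\psi=2\int\mu\,dt$ has a finite limit and a square root branch point. Analytic continuation of a branch stays in $D$, so this would be a collision, contrary to Lemma~\ref{coll}. In all three cases the speeds are constant, $v$ is a travelling wave, and Lemma~\ref{tw} applies.

\section{The Fisher Equation ($m=0$)}\label{s6}

Now $r=6$ and $\gamma=1$. It is enough to show that every branch of $D$ has constant speed. Suppose that $\mu$ is not constant on some branch. By Eq.~(\ref{c6}), the function $f=\mu^{-2}$ satisfies
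\begin{equation}\label{f}
16f\ddot f=27\dot f^2+540\dot f+900-25f^2 .
\end{equation}
We show that $f$ extends to an entire function, and then that this is impossible.

\subsection{\emph{Continuation of a branch}}

We begin with three observations.

(a) Where $\mu$ is holomorphic it does not vanish. Indeed, at a zero of order $j$ the lowest term of Eq.~(\ref{c6}) would give $8j(j-1)+3j^2=0$.

(b) Let $f=f_1\tau+\sum_{j>1}f_j\tau^j$, with $\tau=t-t_1$, be a Puiseux series solving Eq.~(\ref{f}). Then $f_1=-10\pm\frac{10}3\sqrt6$. The coefficient $f_j$ first appears with the factor
\[
j\,[(16j-70)f_1-540],
\]
which is nonzero for rational $j>1$ because $f_1$ is irrational. So $f_1$ determines the series, and only integer exponents occur. Since Eq.~(\ref{f}) is invariant under $f(\tau)\mapsto-f(-\tau)$, the series is odd. In particular, near any of its zeros $f$ is a translate of one of at most two fixed germs.

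(c) If $\mu$ is holomorphic in a disc $\Delta'$, then
\[
|\mu(t)|\le\max\big(1,\;4\operatorname{dist}(t,\partial\Delta')^{-1/2}\big).
\]
To see this, apply the doubling lemma with the metric $|t-t'|^{1/2}$, $M=|\mu|$ and $N=2$. At the resulting point, Cauchy's estimates give $|\dot\mu|\le M^3/2$ and $|\ddot\mu|\le M^5/4$. Then Eq.~(\ref{c6}) gives $225M^6\le138M^6+\frac{25}4M^2$, so $M<1$.

Let $\Delta$ be the largest disc, centred at a regular point of the branch, to which $f$ extends holomorphically. Suppose its radius is finite, and take $t_1\in\partial\Delta$. By (b) the zeros of $f$ in $\Delta$ are uniformly separated, and so they are finite in number. Choose a disc $\Delta'\subset\Delta$ that touches $\partial\Delta$ at $t_1$ and contains none of them. The function $\psi=5\int f^{-1/2}dt$ continues to $\Delta'$, and its graph lies in $D$.

The bound (c) is integrable up to the boundary, so $\psi$ extends continuously to $\overline{\Delta'}$. Near $t_1$ it therefore coincides with a branch of $D$ through $(\psi(t_1),t_1)$. By Lemma~\ref{coll}, this branch is either holomorphic or of the form $\psi(t_1)+c\tau^{1/2}+\cdots$ with $c\ne0$. In the first case (a), and in the second case (b), shows that $f$ is holomorphic at $t_1$. As $t_1$ was arbitrary, $\Delta$ is not maximal. Hence $f$ is entire.

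\subsection{\emph{Constancy of the speed}}

The zeros of $f$ are simple. For $w=1/f$, Eq.~(\ref{f}) reads
\[
900w^2+540\frac{\dot f}{f}\,w=16\frac{\ddot f}{f}-27\frac{\dot f^2}{f^2}+25,
\]
so $\mathsf m(\rho,w)=S(\rho)$. Since $f$ is odd about each zero, $\omega=\ddot f/f$ is entire and $\dot\omega$ vanishes at these zeros. By Lemma~\ref{count}, $\omega$ is constant. Substituting $\ddot f=\omega f$ in Eq.~(\ref{f}) and differentiating, we obtain
\[
(22\omega-50)\dot f+540\omega=0 .
\]
The two coefficients cannot both vanish, so $\dot f$ is constant. Then $\omega=0$, and hence $\dot f=0$. This contradiction shows that all speeds are constant. Lemma~\ref{tw} completes the proof for $m=0$.

\section{The Case $m=\frac12$}\label{s7}

Now $r=4$ and $\gamma=1$. All zeros and poles of $v$ are double, so $v=-4w^2$ with $w$ meromorphic on $\C^2$, and
\begin{equation}\label{w}
w_t=w_{xx}-\tfrac12w-2w^3 .
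\end{equation}
The poles of $w$ are simple, with residue $+1$ or $-1$ in $x$ along each irreducible component of $D$.

\subsection{\emph{The polar curves}}

Put $E_\pm=e^{\pm ix/2-3t/4}$. The map $(x,t)\mapsto(1:E_+:E_-)$ is the universal covering of the complement of the coordinate triangle in the projective plane. Along a curve
\[
\ell=c_0+c_+E_++c_-E_-=0
\]
we have $\mu=-\ell_{xx}/\ell_x$, which satisfies (\ref{c4}). These curves realize all initial data $(\psi,\mu)$ for that equation. Each component of $D$ therefore covers the part of a projective line $\ell=0$ that lies off the triangle. We call this projective line a \emph{polar line}.

If the polar line passes through a vertex, the component has constant speed. Otherwise we call the line \emph{general}. The full preimage of a general line is irreducible, since loops about its punctures generate the covering group $\mathbb Z^2$. The whole preimage then lies in $D$.

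Two distinct polar lines can meet only on the triangle. For if they met elsewhere, two components of $D$ would intersect. This is clear if one of the lines is general, and otherwise the components are straight lines of different speeds. Such an intersection is excluded by Lemma~\ref{coll}.

By Sec.~2, $\ell_x/\ell$ is itself a solution of Eq.~(\ref{w}). Since $\psi$ determines $a_1,a_2,a_3$, we have
\begin{equation}\label{match}
w=\pm\ell_x/\ell+O(\ell^3)
\end{equation}
at generic points of a component of $D$ lying in $\ell=0$.

If no polar line is general, all speeds are constant and Lemma~\ref{tw} applies. So let $\ell_0=0$ be a general polar line $L_0$. Then $w$ is transcendental, because $D$ is not algebraic. Dividing Eq.~(\ref{w}) by $w$ gives $\mathsf m(\rho,w)=S(\rho)$, and so also $\mathsf m(\rho,w_x)+\mathsf m(\rho,w_t)=S(\rho)$.

If $L_0$ is the only polar line, then $J=w\mp\ell_{0,x}/\ell_0$ is entire and vanishes on $D$, by (\ref{match}). Lemma~\ref{count} gives $J\equiv0$, which is (v) with $I=0$.

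\subsection{\emph{Two polar lines force a pencil}}

Suppose there is another polar line $L_1$. It meets $L_0$ at a point $p$ of the triangle, which is not a vertex. Let $E\in\{1,E_+,E_-\}$ be the homogeneous coordinate that vanishes at $p$, and put
\[
\zeta=\ell_0/E=\mathrm{const}+\varphi_1+\varphi_2,\qquad \varphi_j=b_je^{k_jx+\omega_jt}.
\]
Here $b_1b_2\neq0$, $k_1\ne k_2$ and $k_1\omega_2\ne k_2\omega_1$. The polar lines through $p$ are level sets $\zeta=c$, and at most one of them is not general. The corresponding values $c$ form a closed discrete set, because $D$ is analytic. At most four polar lines avoid $p$, since each joins one of the two other points of $L_0$ on the triangle to one of at most two other such points of $L_1$.

Let $L_1$ be $\zeta=c_1$. On a component of $D$ covering it, choose points $q_N$ whose images tend to $p$. Then $\varphi_1(q_N)\to\infty$, $\zeta_x(q_N)\sim(k_1-k_2)\varphi_1(q_N)$, and each derivative of $\zeta$ is $O(\varphi_1)$ near $q_N$. Apply (\ref{scale}) at $q_N$ with $\epsilon=1/\zeta_x(q_N)$. In the new variables $\zeta\to c_1+x$ locally uniformly, and the components over lines avoiding $p$ leave every bounded set. After passing to a subsequence, the one possible nongeneral level set is either always or never polar in the rescaled region.

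Lemma~\ref{lim} now applies with $s=0$. A subsequence of the rescaled functions $\epsilon w$ converges to a solution $W(x)$ of $W''=2W^3$, and residues are preserved in the limit. This solution has poles at $0$ and $-c_1$. In its first integral $W'^2=W^4+\mathrm{const}$, the constant is therefore nonzero. So $W$ is elliptic, and has infinitely many poles of each residue $\pm1$.

It follows that infinitely many polar lines pass through $p$, and that both residues occur on them. A polar line avoiding $p$ would meet these lines in infinitely many distinct points of the triangle, which is impossible. Thus every polar line has the form $\zeta=c$.

\subsection{\emph{Reduction to an ODE}}

For any $q$ general polar lines $\zeta=c_j$, the second main theorem [Vitter, 1977] gives
\[
(q-2-o(1))\,\mathsf T(\rho,\zeta)\le\sum_{j=1}^q\mathsf N\big(\rho,1/(\zeta-c_j)\big)\le\mathsf N(\rho,w)+O(1)
\]
outside a set of finite measure. As $\mathsf T(\rho,\zeta)$ is comparable to $\rho$ and $q$ is arbitrary, we have $\rho=S(\rho)$. Hence every polynomial in the derivatives of $\zeta$ has characteristic $S(\rho)$.

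Let $Z=\zeta_x\partial_t-\zeta_t\partial_x$, so that $Z\zeta=0$. Define
\[
H=Z\zeta_x=(k_2-k_1)(k_1\omega_2-k_2\omega_1)\varphi_1\varphi_2,\qquad
J=\zeta_x\,Zw-Hw=\zeta_x^2\,Z(w/\zeta_x).
\]
Note that $H$ has no zeros. With the constant $\beta=E_x/E$, formula (\ref{match}) becomes
\[
w=\pm\Big(\frac{\zeta_x}{\zeta-c}+\beta\Big)+O\big((\zeta-c)^3\big).
\]
So $J$ is entire, and it equals $\mp\beta H$ on a component of $D$ with residue $\pm1$. Lemma~\ref{count}, applied to $J^2-\beta^2H^2$, shows that $J\equiv\beta H$ or $J\equiv-\beta H$. Since both residues occur, $\beta=0$. Therefore $E=1$ and $J\equiv0$.

Thus $w/\zeta_x$ is locally a function of $\zeta=\ell_0$. This is an affine function of $z=e^{-3t/4}\cos\frac{x-x_0}2$ for a suitable $x_0$, so we may write $w=z_x/G(z)$. Then $G$ satisfies Eq.~(\ref{G2}), hence Eq.~(\ref{G}), and $u$ belongs to (v). This completes the proof of the Theorem. \qed

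\section{Symmetry Aspects}\label{s8}

Each solution in (i)--(iv) is invariant under a one-parameter group of translations. The solutions (v) satisfy the invariant surface condition
\[
u_t+\sigma u_x=2\sigma'(1-u),\qquad \sigma(x)=-\frac32\cot\frac{x-x_0}{2}.
\]
Written for Eq.~(\ref{w}), this is one of the nonclassical symmetries of the cubic heat equation listed by Clarkson and Mansfield [1993]. The nonclassical analysis of Bindu \emph{et al.} [2004], with nonzero time component, reports only translations for $m\neq2$. The value $m=\frac12$ is an exception to that statement. A simple real solution in this family is
\[
u=1+\frac{\sin^2(x/2)}{[\cos(x/2)+Ce^{3t/4}]^2}.
\]
The Theorem thus shows that, for $m\neq2$, every meromorphic solution is invariant under a classical or a nonclassical symmetry, although no invariance was assumed.

\section{Conclusions}\label{s9}

We have determined all meromorphic solutions of the (1+1) dimensional GF equation for every $m\ne2$. They depend on at most two parameters, or on three when $m=\frac12$. The value $m=2$ is therefore the only one with an infinite-dimensional family of meromorphic solutions. This is a global counterpart of the Painlev\'e analysis of Bindu \emph{et al.} [2004].

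For $m\ne2$, no ansatz that is rational in $x$, $t$, exponentials, elliptic functions or theta functions of linear arguments can give a solution outside the list. This includes Hirota's multi-wave ansatz. The same holds if the ansatz is made for a nonzero power of $1-u$, because Eq.~(\ref{v}) expresses $1-u$ through logarithmic derivatives. In particular, taking $m=1-1/(p-1)$ and rescaling the variables, one obtains all meromorphic solutions of $w_t=w_{xx}+w-w^p$ for every integer $p\ge2$.

The classification is proved in one space dimension only. In (2+1) dimensions there are further characteristic singular manifolds, of the form $x\pm iy=\phi(t)$, and the corresponding problem is not settled here.

\section*{References}
\begin{description}
\item Ablowitz, M.J. \& Zeppetella, A. [1979] ``Explicit solutions of Fisher's equation for a special wave speed'', \emph{Bull. Math. Biol.} {\bf 41}, 835--840.
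\item Bindu, P.S., Senthilvelan, M. \& Lakshmanan, M. [2004] ``On the integrability, B\"acklund transformation and symmetry aspects of a generalized Fisher type nonlinear reaction-diffusion equation'', arXiv:nlin/0405044.
\item Cariello, F. \& Tabor, M. [1989] ``Painlev\'e expansions for nonintegrable evolution equations'', \emph{Physica D} {\bf 39}, 77--94.
\item Clarkson, P.A. \& Mansfield, E.L. [1993] ``Symmetry reductions and exact solutions of a class of nonlinear heat equations'', \emph{Physica D} {\bf 70}, 250--288.
\item Conte, R., Ng, T.W. \& Wu, C. [2018] ``Singularity methods for meromorphic solutions of differential equations'', arXiv:1806.03177.
\item Demina, M.V. \& Kudryashov, N.A. [2011] ``Explicit expressions for meromorphic solution of autonomous nonlinear ordinary differential equations'', arXiv:1112.5445.
\item Domrin, A.V. [2010] ``Meromorphic extension of solutions of soliton equations'', \emph{Izv. Math.} {\bf 74}, 461--480.
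\item Eremenko, A. [2006] ``Meromorphic traveling wave solutions of the Kuramoto--Sivashinsky equation'', \emph{J. Math. Phys. Anal. Geom.} {\bf 2}, 278--286.
\item Fasondini, M., King, J.R. \& Weideman, J.A.C. [2023] ``Complex-plane singularity dynamics for blow up in a nonlinear heat equation: analysis and computation'', arXiv:2308.03452.
\item Gasull, A. \& Giacomini, H. [2013] ``Explicit traveling waves and invariant algebraic curves'', arXiv:1305.2775.
\item Grimson, M.J. \& Barker, G.C. [1994] ``Continuum model for the spatiotemporal growth of bacterial colonies'', \emph{Phys. Rev. E} {\bf 49}, 1680--1684.
\item Halburd, R. \& Wang, J. [2014] ``All admissible meromorphic solutions of Hayman's equation'', arXiv:1411.1796.
\item Hayman, W.K. [1964] \emph{Meromorphic Functions} (Clarendon Press, Oxford).
\item Kaliappan, P. [1984] ``An exact solution for travelling waves of $u_t=Du_{xx}+u-u^k$'', \emph{Physica D} {\bf 11}, 368--374.
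\item Kawahara, T. \& Tanaka, M. [1983] ``Interactions of traveling fronts: an exact solution of a nonlinear diffusion equation'', \emph{Phys. Lett. A} {\bf 97}, 311--314.
\item Musette, M. [1998] ``Painlev\'e analysis for nonlinear partial differential equations'', arXiv:solv-int/9804003.
\item Ng, T.W. \& Wu, C.F. [2017] ``Nonlinear Loewy factorizable algebraic ODEs and Hayman's conjecture'', arXiv:1710.08593.
\item Nikitin, A.G. \& Barannyk, T.A. [2003] ``Solitary wave and other solutions for nonlinear heat equations'', arXiv:math-ph/0303004.
\item Pol\'a\v cik, P., Quittner, P. \& Souplet, Ph. [2007] ``Singularity and decay estimates in superlinear problems via Liouville-type theorems, I'', \emph{Duke Math. J.} {\bf 139}, 555--579.
\item Vitter, A. [1977] ``The lemma of the logarithmic derivative in several complex variables'', \emph{Duke Math. J.} {\bf 44}, 89--104.
\item Wang, X.Y., Fan, S. \& Kyu, T. [1997] ``Complete and exact solutions of a class of nonlinear diffusion equations and problem of velocity selection'', \emph{Phys. Rev. E} {\bf 56}, R4931--R4934.
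\item Weiss, J., Tabor, M. \& Carnevale, G. [1983] ``The Painlev\'e property for partial differential equations'', \emph{J. Math. Phys.} {\bf 24}, 522--526.
\item Zalcman, L. [1975] ``A heuristic principle in complex function theory'', \emph{Amer. Math. Monthly} {\bf 82}, 813--817.
\end{description}

\end{document}
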